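\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[A tight container characterization]{A tight container characterization\\ of one-sided testability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carenini, Seth and Yoshida characterized size-oblivious one-sided testability in the dense graph model by ordered containers. Passing from a tester to their containers and back turns sample complexity $s$ into $\widetilde O(s^2)$, and query complexity $Q$ into $\widetilde O(Q^4)$. We remove the loss in sample complexity. We introduce graded containers, whose optimal cost determines the sample complexity up to a logarithmic factor, and a weighted version, which determines it up to an absolute constant factor. The round trip then uses $O(Q^2)$ queries. The characterization needs no size threshold and no change of proximity parameter, and it extends to arbitrary properties of relational structures of bounded arity. We also prove that a new notion of container is necessary: there are polynomially testable hereditary graph properties on which all ordered containers suffer an almost quadratic loss.
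\end{abstract}

\maketitle

\section{Introduction}

\subsection{The dense graph model}

All graphs are finite and simple. A \emph{graph property} is a nonempty isomorphism-invariant family of graphs, and it is \emph{hereditary} if induced subgraphs of members are members. We use the dense graph model of Goldreich, Goldwasser and Ron \cite{GGR}. An $n$-vertex graph $G$ is \emph{$\eps$-far} from a property $\Pi$ if no member of $\Pi$ can be obtained from $G$ by changing at most $\eps n^2$ adjacencies.

\begin{defn}[Size-oblivious one-sided tester]
A \emph{size-oblivious one-sided tester} for $\Pi$ receives $\eps\in(0,1)$ but not the order of the input $G$. It draws uniformly random vertices, with or without replacement, and queries pairs of drawn vertices. When drawing without replacement, it is told if a request cannot be met. It must accept every member of $\Pi$ with probability one, and reject every $\eps$-far graph with probability at least $2/3$.
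\end{defn}

Vertex labels reveal only which draws coincide. Draws are not free: we adopt the convention that a tester of query complexity $Q\ge1$ draws at most $2Q$ vertices. A \emph{canonical tester} with sample size $s$ draws $s$ distinct vertices, queries all pairs among them, and decides from the induced graph. On inputs with fewer than $s$ vertices it decides membership exactly. The \emph{sample complexity} $s_\Pi(\eps)$ is the least positive sample size of a canonical one-sided tester at proximity $\eps$, and is infinite if there is none.

Alon and Shapira \cite{AS} determined which properties have size-oblivious one-sided testers; in particular, all hereditary properties do. We ask how precisely the complexity of such a tester can be read off from the structure of the graphs that it must reject.

\subsection{From ordered to graded containers}

The container method of Kleitman and Winston \cite{KW}, Balogh, Morris and Samotij \cite{BMS}, and Saxton and Thomason \cite{ST} covers the independent sets of a hypergraph by larger sets, each determined by a few vertices. Blais and Seth \cite{BS} used it to analyse particular testers. Carenini, Seth and Yoshida \cite{CSY} then showed that the following notion captures one-sided testability in general.

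\begin{defn}[Ordered container lemma \cite{CSY}]\label{def:ordered}
A hereditary property $\Pi$ admits an \emph{$(\eps,\eta,N,q)$-ordered container lemma} if every $\eps$-far graph $G$ on $n\ge N$ vertices has maps $f$ and $C$ as follows. For each $U\subseteq V(G)$ with $G[U]\in\Pi$, the \emph{fingerprint} $f(U)$ is a tuple of at most $q$ distinct vertices of $U$, and the \emph{container} $C(f(U))\subseteq V(G)$ contains $U$ and has at most $(1-\eta)n$ vertices.
\end{defn}

Their main theorem states that a tester of query complexity $Q(\eps)$ gives such a lemma with $q$, $1/\eta$ and $N$ all $O(Q(c\eps))$, where $c>0$ is absolute. Conversely, such a lemma gives a tester with sample size $\widetilde O(N+(q+1)/\eta)$, and hence with $\widetilde O(N^2+(q+1)^2/\eta^2)$ queries. Here $\widetilde O$ hides polylogarithmic factors. The best container parameters therefore locate the sample complexity only up to a square, and the query complexity only up to a fourth power. We know of no subsequent improvement. The later paper of Carenini and Seth \cite{CaS} concerns distance estimation.

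The loss arises because the product $q/\eta$ charges every vertex of the fingerprint at the same rate. For an example, split a set into $M$ equal cells, each of size at least two, and consider the subsets that meet every cell at most once. A random set of $O(\sqrt M)$ points is unlikely to be of this kind. Nevertheless, ordered containers require $q/\eta=\Omega(M/\log M)$, by Lemma~\ref{lem:transversal} below. A violation is found here in two stages. First we collect about $\sqrt M$ arbitrary points, each at unit cost. Then we wait for a single point in a set of density about $1/\sqrt M$. The costs of the two stages should be added rather than multiplied.

\subsection{Graded containers}

A \emph{down-set} on a finite set $V$ is a family $\cI\subseteq2^V$ that is closed under taking subsets, with $\emptyset\in\cI$ and $V\notin\cI$. We write $F+v$ for $F\cup\{v\}$.

\begin{defn}[Graded container system]\label{def:graded}
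A \emph{graded container system} for $\cI$ assigns to each $F\in\cI$ a set $C(F)$ with $F\subseteq C(F)\subsetneq V$. The \emph{shrinkage} at $F$ is
\[
\eta(F)=\frac{|V\setminus C(F)|}{|V\setminus F|}.
\]
A \emph{run} is a sequence $v_1,\dots,v_j$ such that, with $F_i=\{v_1,\dots,v_i\}$, we have $F_{i-1}\in\cI$ and $v_i\notin C(F_{i-1})$ for all $i\in[j]$. Its \emph{cost} is $\sum_{i=1}^j1/\eta(F_{i-1})$. The cost of the system is the largest cost of a run.
\end{defn}

Such a system gives a fingerprint and a container to every $U\in\cI$. Start with $F=\emptyset$ and, as long as $U\not\subseteq C(F)$, add to $F$ a vertex of $U\setminus C(F)$. This produces a run which ends with $F\subseteq U\subseteq C(F)$. If all fingerprints have at most $q$ vertices and all shrinkages are at least $\eta$, the cost is at most $(q+1)/\eta$. It may be far smaller. In the example above, take $C(F)=F$ while $|F|<\sqrt M$, and afterwards let $C(F)$ consist of $F$ and the cells that it misses. The cost is $O(\sqrt M)$.

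The definition has a natural fractional relaxation.

\begin{defn}[Weighted container system]\label{def:weighted}
A \emph{weighted container system} for $\cI$ assigns to each $F\in\cI$ a function $w_F:V\setminus F\to[0,\infty)$ with average value $1$. The container $C(F)$ consists of $F$ and the vertices of weight zero. Runs are defined as before, and the cost of a run is $\sum_{i=1}^jw_{F_{i-1}}(v_i)$.
\end{defn}

Graded systems are exactly the weighted systems in which each $w_F$ is constant outside $C(F)$. Let $\kappa(\cI)$ and $\kappa^*(\cI)$ denote the least cost of a graded and of a weighted system, respectively.

For a hereditary property $\Pi$ and a graph $G\notin\Pi$, let $\cI_\Pi(G)=\{U\subseteq V(G):G[U]\in\Pi\}$. Define
\begin{equation}\label{eq:W}
W_\Pi(\eps)=\sup_G\kappa(\cI_\Pi(G)),\qquad
W^*_\Pi(\eps)=\sup_G\kappa^*(\cI_\Pi(G)),
\end{equation}
where $G$ ranges over the $\eps$-far graphs of all orders. An empty supremum is taken to be $1$. Our main result is the following.

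\begin{thm}[Tight characterization of hereditary properties]\label{thm:main}
Let $\Pi$ be a hereditary graph property, let $\eps\in(0,1)$, and put $s=s_\Pi(\eps)$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $\Pi$ has a size-oblivious one-sided tester making at most $Q$ queries at proximity $\eps$, then $s\le2Q$. For every $\eps$-far graph $G$, the family $\cI_\Pi(G)$ has a weighted container system of cost at most $3s/2$. It also has a graded system of cost at most $3s\ln(6s)$, in which all runs have length at most $6s$ and all shrinkages are at least $1/(6s)$.
\item Conversely, suppose that $W\ge1$ and that $\cI_\Pi(G)$ has a graded or weighted system of cost at most $W$ for every $\eps$-far $G$. Then $\Pi$ has a canonical one-sided tester at proximity $\eps$ with at most $3W$ vertices and at most $9W^2/2$ queries.
\end{enumerate}
In particular,
\[
\tfrac13s\le W^*_\Pi(\eps)\le\tfrac32s
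\qquad\text{and}\qquad
\tfrac13s\le W_\Pi(\eps)\le3s\ln(6s).
\]
\end{thm}

The passage from a tester to containers and back now turns $Q$ queries into $O(Q^2)$ with weighted systems, and into $O(Q^2\log^2(2Q))$ with graded systems, in place of $\widetilde O(Q^4)$.

Part (i) contains the forward implication of \cite{CSY}, with $c=1$. Indeed, if $n\ge12s$, a fingerprint has at most $6s$ vertices, so its container omits at least $(n-6s)/(6s)\ge n/(12s)$ vertices. Hence
\begin{equation}\label{eq:recover}
\Pi\text{ admits an }\bigl(\eps,\,1/(12s),\,12s,\,6s\bigr)\text{-ordered container lemma.}
\end{equation}
In the other direction, the tester of \cite{CSY} and part (i) turn any ordered container lemma into graded systems of cost $\widetilde O(N+(q+1)/\eta)$. So graded systems are never worse by more than logarithmic factors.

The theorem rests on a statement about arbitrary down-sets. Order $V$ uniformly at random, and let the \emph{exit time} $\xi$ be the length of the shortest initial segment that is not in $\cI$. Put $T(\cI)=\E\xi$.

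\begin{thm}[Exit time--container equivalence]\label{thm:exit}
Let $\cI$ be a down-set and let $T=T(\cI)$. Then
\[
\kappa^*(\cI)=T\le\kappa(\cI)\le2T\ln(4T).
\]
The last bound is achieved by a graded system whose runs have length at most $4T$ and whose shrinkages are at least $1/(4T)$.
\end{thm}

To build the containers, we give each fingerprint a potential: the expected number of further random vertices needed to leave $\cI$. Adding a vertex never raises the potential, and lowers it by exactly one on average. These decreases form an optimal weighted system, and a suitable level set of them gives a graded container. For the converse, we grow one run as the sample arrives. There is no union bound over fingerprints, and so no logarithm is lost.

Several ingredients have precedents. Sums of reciprocal escape probabilities appear in Wegener's fitness level method \cite{Weg}. The identity $\kappa^*=T$ adapts to down-sets the additive drift theorem of He and Yao \cite{HY}, which is well known to be exact when the potential is the expected remaining time; see \cite{Len}. Growing a witness by sampling vertices that force progress goes back to Alon and Krivelevich \cite{AK}, and Czumaj and Sohler \cite{CzS} gave an early general framework for one-sided testing.

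Campos and Samotij \cite{CS} choose fingerprint vertices using a random independent set, and Campos and Cheng \cite{CC} have recently derived from their work a container lemma with logarithmic dependence on the uniformity. Those lemmas use a single bound on the fingerprint size. The Park--Pham theorem \cite{PP} also locates thresholds up to a logarithmic factor, but through covers of the non-members rather than containers for the members.

\subsection{Arbitrary graph properties}

For a general property, \cite{CSY} uses an auxiliary hereditary property, a second size threshold $M(\eps)$, and a halving of $\eps$. One parameter suffices. Let $\Pi^\downarrow$ be the family of induced subgraphs of members of $\Pi$, and for $G\notin\Pi$ put
\begin{equation}\label{eq:general}
\cI_\Pi(G)=\{U\subsetneq V(G):G[U]\in\Pi^\downarrow\}.
\end{equation}
This agrees with the earlier definition when $\Pi$ is hereditary. Define $W_\Pi$ and $W^*_\Pi$ by \eqref{eq:W}.

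\begin{cor}[Tight characterization of arbitrary properties]\label{cor:arbitrary}
For every graph property $\Pi$ and every $\eps\in(0,1)$, writing $s=s_\Pi(\eps)$,
\[
\tfrac14s\le W^*_\Pi(\eps)\le\tfrac32s
\qquad\text{and}\qquad
\tfrac14s\le W_\Pi(\eps)\le3s\ln(6s).
\]
Moreover, a size-oblivious one-sided tester making at most $Q$ queries at proximity $\eps$ gives $W^*_\Pi(\eps)\le3Q$.
\end{cor}

\subsection{Beyond graphs}

The proofs use nothing about graphs except that a query involves two vertices. In Theorem~\ref{thm:relational} we obtain the same characterization for relational structures of maximum arity $r$. For a fixed signature, the round trip turns $Q$ relation queries into $O(Q^r)$, where the bounds of \cite{CSY} give $\widetilde O(Q^{2r})$.

\subsection{Sharpness}

One might hope to keep Definition~\ref{def:ordered} and merely improve its parameters. Our second result rules this out.

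\begin{thm}[Ordered containers lose a square]\label{thm:separation}
For every $\gamma\in(0,1)$ there are a hereditary graph property $\Pi$, a nonincreasing function $Q(\eps)$ bounded by a polynomial in $1/\eps$, and a sequence $\eps_k\to0$ with the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\Pi$ has a size-oblivious one-sided tester making at most $Q(\eps)$ queries.
\item For each fixed $c\in(0,1]$ and all sufficiently large $k$, every $(\eps_k,\eta,N,q)$-ordered container lemma for $\Pi$ satisfies
\[
q/\eta\ge Q(c\eps_k)^{2-\gamma}.
\]
\end{enumerate}
\end{thm}

For this property, every choice of ordered containers has $(q/\eta)^2\ge Q^{4-2\gamma}$, while graded containers have cost $O(Q\log Q)$.

Two gaps remain in Theorem~\ref{thm:main}. First, container cost determines the \emph{query} complexity only up to a square. We show that both ends of this range essentially occur. Second, unweighted systems lose a logarithm. We show that this is unavoidable for down-sets, but we do not know whether it is unavoidable for the parameter $W_\Pi$ of a graph property.

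\subsection{Organization of the paper}

Part~\ref{part:graphs} proves Theorem~\ref{thm:exit} and deduces the characterizations of hereditary and of arbitrary graph properties. Part~\ref{part:relational} treats relational structures. Part~\ref{part:sharp} proves Theorem~\ref{thm:separation} and examines the two remaining gaps.

\part{Graph properties}\label{part:graphs}

\section{The graph characterization}

\subsection{Down-sets}

Throughout this subsection, $\cI$ is a down-set on an $n$-element set $V$, with exit time $\xi$ and $T=\E\xi$. Note that $1\le\xi\le n$.

\begin{proof}[Proof of Theorem~\ref{thm:exit}]
\emph{The bound $\kappa^*\le T$.}
For $F\subseteq V$, order $V\setminus F$ uniformly at random. Let $\Phi(F)$ be the expectation of the least $k\ge0$ such that $F$, together with the first $k$ vertices, is not in $\cI$. Then $\Phi(\emptyset)=T$, and $\Phi$ vanishes outside $\cI$. Conditioning on the first vertex gives
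\begin{equation}\label{eq:recurrence}
\Phi(F)=1+\frac1{n-|F|}\sum_{v\notin F}\Phi(F+v)\qquad(F\in\cI).
\end{equation}
Also $\Phi(F+v)\le\Phi(F)$ for $v\notin F$. Indeed, deleting $v$ from a uniform ordering of $V\setminus F$ leaves a uniform ordering of $V\setminus(F+v)$. For every $k$, each of the first $k$ vertices of the old ordering is either $v$ or among the first $k$ of the new one, and $\cI$ is closed under subsets.

For $F\in\cI$ and $v\notin F$, put
\[
w_F(v)=\Phi(F)-\Phi(F+v).
\]
These weights lie in $[0,T]$ by monotonicity, and have average $1$ by \eqref{eq:recurrence}. Along any run they telescope:
\begin{equation}\label{eq:telescope}
\sum_{i=1}^jw_{F_{i-1}}(v_i)=\Phi(\emptyset)-\Phi(F_j)\le T.
\end{equation}

\emph{Rounding.}
Put $L=2\ln(4T)$ and fix $F\in\cI$. Let $p(x)$ be the proportion of vertices $v\in V\setminus F$ with $w_F(v)\ge x$, so that $\int_0^Tp(x)\,dx=1$. There is some $x_F\in[1/4,T]$ with
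\[
p(x_F)\ge\frac1{4T}+\frac1{Lx_F},
\]
since otherwise
\[
1\le\frac14+\frac{T-1/4}{4T}+\frac{\ln(4T)}L<1.
\]
Let $C(F)$ consist of $F$ and the vertices $v\notin F$ with $w_F(v)<x_F$. Then $\eta(F)=p(x_F)\ge1/(4T)$, and every $v\notin C(F)$ satisfies
\[
w_F(v)\ge\frac14\qquad\text{and}\qquad\frac1{\eta(F)}\le Lx_F\le L\,w_F(v).
\]
By \eqref{eq:telescope}, every run of this graded system has length at most $4T$ and cost at most $LT$.

\emph{The bound $T\le\kappa^*$.}
Now let $(w_F)$ be any weighted system, of cost $W$. Reveal a uniform ordering $u_1,\dots,u_n$ of $V$, and put $S_t=\{u_1,\dots,u_t\}$. We maintain a run. For $t<\xi$, its vertex set $R_t$ at time $t$ will satisfy
\begin{equation}\label{eq:invariant}
R_t\subseteq S_t\subseteq C(R_t).
\end{equation}
Start with $R_0=\emptyset$. If $t<\xi$, then $R_t\in\cI$, and we set $Z_{t+1}=w_{R_t}(u_{t+1})$. If $Z_{t+1}>0$, append $u_{t+1}$ to the run. Then, provided that $S_{t+1}\in\cI$, repeatedly append the least vertex of $S_{t+1}$ (in a fixed order of $V$) lying outside the current container, until there is none. This restores \eqref{eq:invariant}. For $t\ge\xi$, set $Z_{t+1}=0$.

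The positive $Z_t$ are the costs of distinct steps of one run, so $\sum_tZ_t\le W$. On the event $\xi>t$, the function $w_{R_t}$ has total mass $n-|R_t|$, and by \eqref{eq:invariant} all of this mass lies on $V\setminus S_t$. Thus, on this event,
\[
\E[Z_{t+1}\mid u_1,\dots,u_t]=\frac{n-|R_t|}{n-t}\ge1.
\]
Therefore
\[
T=\sum_{t=0}^{n-1}\Pr[\xi>t]\le\sum_{t=0}^{n-1}\E Z_{t+1}\le W.
\]
Finally, $\kappa^*\le\kappa$ because graded systems are weighted systems.
\end{proof}

We next compare the mean exit time with samples of a fixed size.

\begin{lem}\label{lem:sampling}
We have $\Pr[\xi\le\lfloor3T\rfloor]\ge2/3$. Conversely, if $\Pr[\xi\le s]\ge\delta>0$ for an integer $s\ge1$, then $T\le s/\delta$.
\end{lem}

\begin{proof}
The first assertion is Markov's inequality. For the second, we claim that $\Pr[\xi>ks]\le(1-\delta)^k$ for every integer $k\ge0$. This is clear if $k=0$ or $ks\ge n$. Otherwise, take $k$ independent uniform $s$-subsets of $V$, and extend their union at random to a set of size $ks$. By symmetry the result is a uniform $ks$-set, and it lies in $\cI$ only if all $k$ subsets do. This proves the claim, and hence
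\[
T=\sum_{t\ge0}\Pr[\xi>t]\le s\sum_{k\ge0}(1-\delta)^k=s/\delta.\qedhere
\]
\end{proof}

\subsection{Hereditary properties}

The following lemma is the one-sided case of the canonicalization argument of Goldreich and Trevisan \cite{GT}. We give the proof, for the family \eqref{eq:general}, to confirm that $\eps$ is unchanged.

\begin{lem}\label{lem:tester}
Suppose that a graph property $\Pi$ has a size-oblivious one-sided tester drawing at most $D$ vertices at proximity $\eps$. Then, for every $\eps$-far graph $G$, the exit time of $\cI_\Pi(G)$ satisfies $\Pr[\xi\le D]\ge2/3$.
\end{lem}

\begin{proof}
We may assume that $G$ has more than $D$ vertices, so that every request is met. Consider a rejecting transcript of positive probability, with drawn set $S$. If $G[S]$ were an induced subgraph of some $H\in\Pi$, the same transcript would have positive probability on $H$, contradicting one-sidedness. So $S\notin\cI_\Pi(G)$.

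Each newly seen vertex is uniform among the unseen ones. Hence the drawn vertices, in order of first appearance, can be extended to a uniform ordering of $V(G)$. In this ordering, rejection implies $\xi\le D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The canonical tester that samples $t$ vertices, and rejects when they induce a non-member, is one-sided by heredity. On an $\eps$-far graph it rejects with probability $\Pr[\xi\le t]$. So Lemma~\ref{lem:tester} with $D=2Q$ gives $s\le2Q$. The same lemma with $D=s$, followed by Lemma~\ref{lem:sampling}, gives $T(\cI_\Pi(G))\le3s/2$ for every $\eps$-far $G$. Part (i) now follows from Theorem~\ref{thm:exit}.

Under the hypothesis of (ii), Theorem~\ref{thm:exit} gives $T(\cI_\Pi(G))\le W$ for every $\eps$-far $G$. By Lemma~\ref{lem:sampling}, the tester above works with $t=\lfloor3W\rfloor$. It makes at most $\binom t2\le9W^2/2$ queries.
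\end{proof}

\subsection{Hereditary closures}

\begin{proof}[Proof of Corollary~\ref{cor:arbitrary}]
Lemmas~\ref{lem:tester} and~\ref{lem:sampling} give $T(\cI_\Pi(G))\le3s/2$ and $T(\cI_\Pi(G))\le3Q$ for every $\eps$-far $G$. All the upper bounds follow from Theorem~\ref{thm:exit}.

Conversely, suppose that $W=W^*_\Pi(\eps)$ is finite, and put $t=\lfloor3W\rfloor$. Request $t+1$ vertices. If the input has at most $t$ vertices, decide membership in $\Pi$ exactly. Otherwise, reject when the sample induces a graph outside $\Pi^\downarrow$. Members of $\Pi$ are always accepted. If $G$ is $\eps$-far and has more than $t$ vertices, then with probability at least $2/3$ the first $t$ sampled vertices form a set outside $\cI_\Pi(G)$. This set is a proper subset of $V(G)$, so it induces a graph outside $\Pi^\downarrow$, and the tester rejects. Thus $s\le3W+1\le4W\le4W_\Pi(\eps)$.
\end{proof}

The size threshold of Alon and Shapira is built into this parameter. If $G\in\Pi^\downarrow$ is $\eps$-far from $\Pi$, then $\cI_\Pi(G)$ consists of all proper subsets of $V(G)$, and so $|V(G)|=T(\cI_\Pi(G))\le W^*_\Pi(\eps)$.

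\part{Bounded-arity relational structures}\label{part:relational}

\section{The relational characterization}

Let $\tau$ be a finite list of relation symbols with positive arities $a(R)\le r$. A $\tau$-structure $\cA$ consists of a finite set $V$ and relations $R^{\cA}\subseteq V^{a(R)}$. Induced substructures are obtained by restriction. As in \cite{CSY}, the distance between two structures on the same $n$-element set is the average, over $R\in\tau$, of the number of tuples on which they differ in $R$, divided by $n^{a(R)}$.

A query asks whether a tuple of drawn vertices belongs to a given relation, and a tester of query complexity $Q$ draws at most $rQ$ vertices. For a nonempty isomorphism-invariant family $\cP$ of $\tau$-structures, define $s_\cP$, $\cI_\cP(\cA)$, $W_\cP$ and $W^*_\cP$ as for graphs, using \eqref{eq:general}.

\begin{thm}[Tight characterization for relational structures]\label{thm:relational}
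For every such $\cP$ and every $\eps\in(0,1)$, writing $s=s_\cP(\eps)$,
\[
\tfrac14s\le W^*_\cP(\eps)\le\tfrac32s
\qquad\text{and}\qquad
\tfrac14s\le W_\cP(\eps)\le3s\ln(6s).
\]
A size-oblivious one-sided tester making at most $Q$ relation queries at proximity $\eps$ gives $W^*_\cP(\eps)\le3rQ/2$. Conversely, if $W^*_\cP(\eps)$ is finite, there is such a tester making at most $|\tau|(4W^*_\cP(\eps))^r$ queries.
\end{thm}

\begin{proof}
The proof of Lemma~\ref{lem:tester} uses only that the answers to the queries are determined by the substructure induced on the drawn vertices. It therefore applies here, with $D=s$ or $D=rQ$. Theorem~\ref{thm:exit} and Lemma~\ref{lem:sampling} concern arbitrary down-sets, so the proof of Corollary~\ref{cor:arbitrary} gives the inequalities. A substructure on $t$ vertices can be read with at most $|\tau|t^r$ queries, which gives the last assertion.
\end{proof}

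\part{Sharpness}\label{part:sharp}

\section{The loss in ordered containers}

We prove Theorem~\ref{thm:separation} by realizing the example of the introduction inside graphs that are far from a hereditary property. The cells will be the classes of equal rows in a matrix of small rank over $\F_2$. A few columns then suffice to identify the cell of a vertex. An odd wheel specifies which rank is in force. The use of odd cycles to mark scales is borrowed from constructions of properties with prescribed complexity, such as that of Gishboliner and Shapira \cite{GS}.

\subsection{Transversals}

\begin{lem}\label{lem:transversal}
Let an $n$-element set $V$ be partitioned into $M$ cells of equal size. Suppose that every transversal $U$ of the cells has a fingerprint $f(U)$, consisting of at most $q$ distinct elements of $U$ in some order, with $U\subseteq C(f(U))\subseteq V$ and $|C(f(U))|\le(1-\eta)n$. Then
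\[
\frac q\eta\ge\frac M{2+\ln M}.
\]
\end{lem}

\begin{proof}
Choose $U$ by picking one uniform element from each cell, independently. Fix a sequence of $j\le q$ distinct cells, and condition on the tuple $F$ picked in these cells. We bound the probability that $f(U)=F$. We may assume that $F$ is the fingerprint of some transversal.

Let $\eta_i$ be the proportion of the $i$th cell lying outside $C(F)$. Then $\sum_i\eta_i\ge\eta M$, and the $j$ fixed cells contribute at most $j$ to this sum. The conditional probability that $U\subseteq C(F)$ is therefore at most $e^{j-\eta M}$. Summing over all sequences of cells gives
\[
1\le\sum_{j=0}^qM^je^{j-\eta M}\le(q+1)M^qe^{q-\eta M}.
\]
Take logarithms and use $\ln(q+1)\le q$.
\end{proof}

\subsection{The property}

For $d\ge1$, let $\cM_d$ be the family of matrices over $\F_2$ that either have rank less than $d$, or have rank exactly $d$ and pairwise distinct nonzero rows. This family is closed under adding zero columns. It is also closed under taking submatrices. Indeed, if a matrix and its submatrix both have rank $d$, then the retained columns span all columns, so two rows that agree on the retained columns agree everywhere.

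Fix a positive integer $a$, to be chosen later. Put $g_1=5$ and $g_{k+1}=g_k^{k+1}$, and define
\[
d(g)=\lceil a\log_2g_k\rceil\qquad\text{for }g_k\le g<g_{k+1}.
\]
The function $d$ is nondecreasing, $2^{d(g)}\le2g^a$, and $2^{d(g_k)}\ge g_k^a$.

For odd $g\ge5$, call a graph \emph{$g$-structured} if its vertices can be partitioned into independent sets $A_1,\dots,A_g,X,Y$, all nonempty except possibly $Y$, such that:
\begin{enumerate}[label=(S\arabic*)]
\item $A_i$ is completely joined to $A_j$ if $j\equiv i\pm1\pmod g$, and has no edges to $A_j$ otherwise;
\item every $A_i$ is completely joined to $X$ and has no edges to $Y$;
\item the adjacency matrix with rows $X$ and columns $Y$ belongs to $\cM_{d(g)}$.
\end{enumerate}
Let $\Pi$ consist of the $3$-colourable graphs and the $g$-structured graphs for all odd $g\ge5$.

This property is hereditary. If deleting vertices empties some $A_i$, we can colour the remaining $A_j$ with two colours, give $X$ a third, and give $Y$ the first. If it empties $X$, what remains is a blow-up of part of a cycle, together with isolated vertices, and is again $3$-colourable. In all other cases the graph remains $g$-structured.

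By a \emph{wheel} we mean an induced cycle $c_1\dots c_g$ of odd length $g\ge5$, the \emph{rim}, together with a \emph{hub} adjacent to all of it. Given a wheel in any graph, say that a vertex has \emph{type} $A_i$, $X$ or $Y$ if its neighbourhood in the rim is $\{c_{i-1},c_{i+1}\}$, the whole rim, or empty, respectively. A vertex with no type is \emph{stray}.

\begin{lem}\label{lem:rigid}
If $H\in\Pi$ contains a wheel with a rim of length $g$, then no vertex is stray, and the partition by types makes $H$ a $g$-structured graph.
\end{lem}

\begin{proof}
Since $H$ is not $3$-colourable, it is $g'$-structured for some $g'$. Every vertex of the wheel lies in a triangle, and no vertex of $Y$ does. The neighbourhood of a vertex of $A_i$ is bipartite, so the hub lies in $X$, and the rim lies in $\bigcup_iA_i$. No two vertices of the rim have the same neighbourhood, so the rim meets each $A_i$ at most once. It thus embeds in the cycle of length $g'$. Hence $g'=g$ and, after relabelling, $c_i\in A_i$. The claim now follows from (S1) and (S2).
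\end{proof}

Fix a wheel in a graph $G$, with a rim of length $g$. Put $d=d(g)$, and let $P$ be the adjacency matrix between the vertices of types $X$ and $Y$. An \emph{obstruction} consists of the wheel and one of the following:
\begin{enumerate}[label=(O\arabic*)]
\item a stray vertex;
\item a \emph{wrong pair}, that is, two adjacent vertices of the same type, or two vertices whose types and adjacency contradict (S1) or (S2);
\item a nonsingular $(d+1)\times(d+1)$ submatrix of $P$;
\item a nonsingular $d\times d$ submatrix of $P$, with column set $J$, and two distinct vertices of type $X$ having the same nonzero row on $J$.
\end{enumerate}
The \emph{pairs} of the obstruction are those inside the wheel, those between the rim and the other vertices involved, and those whose adjacency is specified in the relevant item. By Lemma~\ref{lem:rigid}, no graph that agrees with $G$ on these pairs belongs to $\Pi$. For (O4), note that in a member the columns $J$ would span all columns, so the two rows would be equal and nonzero.

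\subsection{The tester}

We use the following consequence of the colourability tester of \cite{GGR}; see also \cite{AK}. There is an absolute constant $K_0\ge5$ such that, if $G$ is $\eps$-far from $3$-colourable, then a uniform set of $b(\eps)=\lceil K_0\eps^{-K_0}\rceil$ vertices (or all of them, if there are fewer) induces a graph that is not $3$-colourable with probability at least $9/10$.

\begin{lem}\label{lem:upper}
There are an absolute constant $K$ and a constant $C_a$, depending only on $a$, such that $\Pi$ has a size-oblivious one-sided tester with query complexity at most
\[
Q(\eps)=C_a\,\eps^{-K}\,2^{d(b(\eps))/2}.
\]
\end{lem}

\begin{proof}
Put $b=b(\eps)$, $m=2^{d(b)}$, $\theta=\eps/4$, and
\[
h=b+\lceil20(d(b)+1)/\theta\rceil,\qquad t=h+\lceil80\sqrt m/\theta\rceil.
\]
The tester draws $t$ distinct vertices, or all vertices if there are fewer. It queries every pair of them that meets the first $h$. It rejects if no member of $\Pi$ on the drawn vertices agrees with all the answers. This is one-sided by heredity. Since $h=O_a(b/\eps)$ and $t=O(h\sqrt m)$, the number of queries is at most $Q(\eps)$ with $K=2K_0+2$.

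Let $G$ be $\eps$-far from $\Pi$, with $n$ vertices. We may assume that $n>b$, as otherwise all of $G$ is read. We analyse a process that draws $b$ distinct vertices and then independent uniform vertices. Listing these in order of first appearance couples the process with the tester: for every $j$, the first $j$ draws lie among the first $j$ vertices of the tester.

\emph{Step 1: a wheel.}
With probability at least $9/10$, the first $b$ vertices induce a graph that is not $3$-colourable. If this graph is not in $\Pi$, the tester rejects. Otherwise it is $g$-structured for some $g\le b$, and so contains a wheel. Fix one, and define the types, $d=d(g)$ and $P$ from it.

\emph{Step 2: the types.}
If there are at least $\theta n$ stray vertices or at least $\theta n^2$ wrong pairs, then each pair of draws gives (O1) or (O2) with probability at least $\theta$. We then find an obstruction in at most $2/\theta$ draws in expectation, and stop.

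Otherwise, isolate the stray vertices, place them in $Y$, and correct the wrong pairs. This changes fewer than $2\theta n^2$ adjacencies and ensures every condition except (S3). Since $G$ is $4\theta$-far from $\Pi$, the matrix $P$ differs from every matrix in $\cM_d$ of the same shape in more than $2\theta n^2$ entries.

\emph{Step 3: the rank.}
As in the rank tester of Krauthgamer and Sasson \cite{KS}, we grow a nonsingular submatrix $P[I,J]$, starting with $I=J=\emptyset$. Let
\[
P'=P[X,J]\,P[I,J]^{-1}P[I,Y],
\]
which is zero at the start. This matrix has rank $|I|$, and it agrees with $P$ in the rows $I$ and the columns $J$. By the Schur complement formula, if $P'(x,y)\ne P(x,y)$, then $P[I+x,J+y]$ is nonsingular.

As long as $|I|\le d$ and the two matrices differ in at least $\theta n^2$ entries, a pair of draws therefore enlarges the submatrix with probability at least $\theta$. This stage takes at most $2(d+1)/\theta$ draws in expectation. If it ends with $|I|=d+1$, we have (O3) and stop. Otherwise $P'$ differs from every matrix in $\cM_d$ in more than $\theta n^2$ entries. In particular, $|I|=d$.

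\emph{Step 4: a collision.}
Partition the vertices of $X$ whose row on $J$ is nonzero according to that row. There are at most $m$ classes $Z$, and they are exactly the classes of equal nonzero rows of $P'$. Replacing all but one row of each class by zero turns $P'$ into a member of $\cM_d$. Hence $\sum_Z(|Z|-1)>\theta n$.

Call $Z$ \emph{heavy} if $|Z|-1\ge\theta n/(2m)$. The heavy classes contribute more than $\theta n/2$ to the sum. Draw vertices until the heavy classes met in this step contribute at least $\theta n/(4\sqrt m)$. Until then, each draw meets a new heavy class with probability at least $\theta/4$, and at most $\lceil\sqrt m/2\rceil\le\sqrt m$ such classes are needed. This takes at most $4\sqrt m/\theta$ draws in expectation.

Now fix one drawn vertex in each of these classes. Together the classes have at least $\theta n/(4\sqrt m)$ other vertices, and drawing any of them gives (O4). This again takes at most $4\sqrt m/\theta$ draws in expectation.

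By Markov's inequality, Steps 2 and 3 use more than $h-b$ draws with probability at most $1/10$, and Step 4 uses more than $t-h$ draws with probability at most $1/10$. If neither happens, every pair of the obstruction lies among the first $t$ vertices and meets the first $h$. The tester therefore rejects with probability at least $7/10$.
\end{proof}

\subsection{The far graphs}

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
Choose $a\ge4(5K+1)/\gamma$, and let $\Pi$ and $Q$ be as above. The function $Q$ is nonincreasing, and it is polynomially bounded because $2^{d(b)}\le2b^a$. This proves (i).

Put $\eps_k=g_k^{-5}$. Fix a large $k$, and write $g=g_k$, $d=d(g)$ and $m=2^d$. Let $B$ be the $g$-structured graph in which every $A_i$ has $m$ vertices, $X$ and $Y$ are copies of $\F_2^d$, and $x\in X$ is adjacent to $y\in Y$ when $\langle x,y\rangle=1$. Its matrix has rank $d$ and distinct rows, so $B\in\Pi$. It has $M=(g+2)m$ vertices. For $\ell\ge2$, let $G_\ell$ be obtained by replacing each vertex of $B$ with an independent cell of $\ell$ copies, and put $n=M\ell$.

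We claim that $G_\ell$ is $\eps_k$-far from $\Pi$. Choose a random obstruction of the form (O4) by making the following choices independently.
\begin{itemize}
\item In each $A_i$, choose a uniform vertex $c_i$.
\item In each of $X$ and $Y$, choose a uniform ordered basis of $\F_2^d$ and a uniform copy of each basis vector. These give the nonsingular submatrix, and the first chosen vertex of $X$ serves as the hub.
\item In $X$, choose a uniform nonzero vector and a uniform ordered pair of distinct copies of it.
\end{itemize}
Each chosen vertex is uniform on a set of at least $n/(2(g+2))$ vertices. Each pair of the obstruction joins two different parts among $A_1,\dots,A_g,X,Y$, so its ends are independent. For large $k$ there are at most $g+2d+2\le2g$ chosen vertices, and so at most $2g^2$ pairs. If at most $\eps_kn^2$ adjacencies of $G_\ell$ are changed, the expected number of changed pairs of the obstruction is at most
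\[
2g^2\cdot\eps_kn^2\cdot\frac{4(g+2)^2}{n^2}\le\frac{32}g<1.
\]
Some obstruction is therefore untouched, and the new graph is not in $\Pi$. This proves the claim.

Given an $(\eps_k,\eta,N,q)$-ordered container lemma, take $\ell$ so large that $n\ge N$. Every transversal of the cells induces a copy of $B\in\Pi$. Since $2+\ln M\le g+2$ for large $k$, Lemma~\ref{lem:transversal} gives
\[
\frac q\eta\ge\frac{(g+2)m}{2+\ln M}\ge m\ge g^a.
\]
On the other hand, for fixed $c$ and large $k$ we have $b(c\eps_k)<g^{k+1}=g_{k+1}$. Hence $d(b(c\eps_k))\le d$, and
\[
Q(c\eps_k)\le C_a\,c^{-K}g^{5K}\sqrt{2g^a}\le g^{5K+1+a/2}.
\]
The choice of $a$ ensures that $(2-\gamma)(5K+1+a/2)\le a$, which proves (ii).
\end{proof}

\section{The remaining gaps}

\subsection{Samples and queries}

For hereditary $\Pi$, Theorem~\ref{thm:main} places the optimal query complexity between $W^*_\Pi/3$ and $9(W^*_\Pi)^2/2$. Neither exponent can be improved.

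For the lower end, take the property of Theorem~\ref{thm:separation} and put $s=s_\Pi(\eps_k)$. Applying that theorem to \eqref{eq:recover} gives $72s^2\ge Q(\eps_k)^{2-\gamma}$. Hence $W^*_\Pi(\eps_k)=\Omega(Q(\eps_k)^{1-\gamma/2})$.

For the upper end, let $\Pi$ be the property of having at most $e$ edges, where $e\ge1$, and let $\eps=1/4$. Choose $t=O(\sqrt e)$ with $\binom t2\ge4e$. An $\eps$-far graph has edge density greater than $1/2$. If it has at least $t$ vertices, a uniform $t$-set thus has density greater than $1/4$, and so more than $e$ edges, with probability at least $1/4$. Smaller far graphs have exit time less than $t$. Lemma~\ref{lem:sampling} and Theorem~\ref{thm:exit} give $W^*_\Pi(1/4)=O(\sqrt e)$. However, a one-sided tester needs more than $e$ queries to reject a large complete graph, since any $e$ answers are consistent with a member.

\subsection{The logarithm}

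\begin{prop}
There are down-sets $\cI_n$ with $T(\cI_n)\to\infty$ and $\kappa(\cI_n)=\Omega\bigl(T(\cI_n)\log T(\cI_n)\bigr)$.
\end{prop}

\begin{proof}
For $n\ge2$ and $U\subseteq[n]$, put $\omega(U)=\sum_{i\in U}1/i$. Let $H_n=\omega([n])$ and $\cI_n=\{U:\omega(U)<1\}$. For $F\in\cI_n$ and $i\notin F$, the weights
\[
w_F(i)=\frac{n-|F|}{i\,(H_n-\omega(F))}\le\frac n{i\,(H_n-1)}
\]
have average $1$. The vertex set of any run has $\omega<2$, so $T(\cI_n)=\kappa^*(\cI_n)\le2n/(H_n-1)$.

Given a graded system, form a run by always choosing the largest $i\notin C(F)$, until the set leaves $\cI_n$. Since $i\ge|[n]\setminus C(F)|$, this step costs at least $\max\{1,(n-|F|)/i\}$. If the run has more than $n/2$ steps, it costs more than $n/2$. Otherwise it costs at least $(n/2)\sum1/i\ge n/2$, the sum being over its vertices. Thus
\[
\kappa(\cI_n)\ge\frac n2\ge\frac{H_n-1}4\,T(\cI_n).
\]
Finally, $T(\cI_n)\le n$ gives $H_n\ge\ln T(\cI_n)$, and Theorem~\ref{thm:exit} together with $\kappa(\cI_n)\ge n/2$ gives $T(\cI_n)\to\infty$.
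\end{proof}

\end{document}
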